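\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Solitary waves for DNLS without compactness]
{Solitary waves for the derivative nonlinear Schr\"odinger equation without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55, 35C08}
\keywords{Derivative Schr\"odinger equation; Global existence; Invariant set; Solitary waves; Variational characterization.}

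\begin{abstract}
We give a short proof of the results of Miao, Tang and Xu on the solitary waves of the derivative nonlinear Schr\"odinger equation. Firstly, the reciprocal of the density of a solitary wave solves a linear equation with constant coefficients, which yields existence, uniqueness and the explicit profile together. Secondly, the inequality $2AB\le A^2+B^2$ shows that the solitary wave has the least action among functions of the same height. Its variational characterization follows by multiplying a test function by a constant. Finally, below the action of the solitary wave, the sign of the Nehari functional just records whether a function is lower or higher than the wave. This gives the invariant sets $\KK^\pm_{\omega,c}$ and global existence in $\KK^+_{\omega,c}$. No minimizing sequence or rearrangement is used, and one argument covers both $4\omega>c^2$ and $4\omega=c^2$, $c>0$.
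\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the derivative nonlinear Schr\"odinger equation in the form
\begin{equation}\label{DNLS}
\left\{\begin{aligned}
&i\partial_tu+\partial_x^2u+\frac i2|u|^2\partial_xu-\frac i2u^2\partial_x\bar u+\frac3{16}|u|^4u=0,\\
&u(0)=u_0\in H^1(\R).
\end{aligned}\right.
\end{equation}
A gauge transformation turns it into $i\partial_tv+\partial_x^2v+i\partial_x(|v|^2v)=0$, a model for Alfv\'en waves in a plasma \cite{MOMT}. Its mass, momentum and energy are
\begin{gather*}
M(u)=\frac12\int|u|^2dx,\qquad
P(u)=-\frac12\im\int\bar u\,\partial_xu\,dx+\frac18\int|u|^4dx,\\
E(u)=\frac12\int|\partial_xu|^2dx-\frac1{32}\int|u|^6dx .
\end{gather*}
The only result on \eqref{DNLS} that we take from the literature is the local theory of Hayashi and Ozawa. It is needed only for the statements about the flow.

\begin{theorem}[\cite{HO94,Oz}]\label{thm:lwp}
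Each $u_0\in H^1(\R)$ generates a unique maximal solution $u\in C(I;H^1)\cap L^4_{\rm loc}(I;W^{1,\infty})$ of \eqref{DNLS} on an open interval $I\ni0$. The quantities $M$, $P$, $E$ are constant along $u$. If $I$ has a finite endpoint, then $\|\partial_xu(t)\|_{L^2}\to\infty$ at that endpoint.
\end{theorem}

Global existence was proved for $M(u_0)<\pi$ in \cite{HO94,Oz} and for $M(u_0)<2\pi$ by Wu \cite{Wu}, using sharp Gagliardo--Nirenberg inequalities. Miao, Tang and Xu \cite{MTX} and, independently, Fukaya, Hayashi and Inui \cite{FHI} derived Wu's condition from the potential wells \cite{PS} attached to the solitary waves. Complete integrability has since been used to remove the mass restriction \cite{BP,HKNV} and to prove the stability of the endpoint solitary waves \cite{SWY}. It plays no part here.

A function $u(t,x)=e^{i\omega t}\varphi(x-ct)$ solves \eqref{DNLS} exactly when
\begin{equation}\label{eq:quasi}
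\omega\varphi-\varphi''+ic\varphi'-\frac3{16}|\varphi|^4\varphi
=\frac i2|\varphi|^2\varphi'-\frac i2\varphi^2\bar\varphi' .
\end{equation}
The critical points of the action $J_{\omega,c}:=E+\omega M+cP$ are the solutions of
\begin{equation}\label{eq:semi}
\omega\varphi-\varphi''+ic\varphi'-\frac3{16}|\varphi|^4\varphi
=-\frac c2|\varphi|^2\varphi .
\end{equation}
Call $(\omega,c)\in\R^2$ \emph{admissible} if $4\omega>c^2$, or if $4\omega=c^2$ and $c>0$. For such parameters we have the classical profiles \cite{KN,SH} $\varphi_{\omega,c}=e^{icx/2}\phi_{\omega,c}$, where
\begin{equation}\label{eq:profile}
\phi_{\omega,c}(x)=
\begin{cases}
\left[\dfrac{\sqrt\omega}{4\omega-c^2}\Big(\cosh\big(\sqrt{4\omega-c^2}\,x\big)-\dfrac c{2\sqrt\omega}\Big)\right]^{-1/2},&4\omega>c^2,\\[3mm]
2\sqrt c\,(c^2x^2+1)^{-1/2},&4\omega=c^2,\ c>0.
\end{cases}
\end{equation}
In both cases the maximum of $\phi_{\omega,c}^2$ is
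\[
\mu:=2c+4\sqrt\omega .
\]
The main theorem of \cite{MTX} is the following classification.

\begin{theorem}\label{thm:waves}
Let $(\omega,c)\in\R^2$.
\begin{enumerate}
\item If $4\omega>c^2$, or if $4\omega=c^2$ and $c>0$, then the nonzero solutions of \eqref{eq:quasi} in $H^1(\R,\C)$ are precisely the functions $e^{i\theta}\varphi_{\omega,c}(\cdot-x_0)$ with $\theta,x_0\in\R$.
\item If $4\omega<c^2$, or if $4\omega=c^2$ and $c\le0$, then zero is the only solution of \eqref{eq:quasi} in $H^1(\R,\C)$.
\end{enumerate}
Both assertions also hold for \eqref{eq:semi}.
\end{theorem}

\begin{remark}
In \cite{MTX} the waves are constructed by constrained minimization, separately for $4\omega>c^2$ and for $4\omega=c^2$. That paper also points out a route by ODE theory (compare \cite[Appendix A]{FHI}). It combines a Wronskian lemma of Colin and Ohta \cite[Lemma 2]{CO} with general existence and uniqueness theorems \cite[Theorem 5]{BL}, \cite[Theorem 8.1.6]{Caz}, and the known formula \eqref{eq:profile} then identifies the solution. We keep the Wronskian step and the usual first integral. The general theorems and the nonlinear verification of \eqref{eq:profile} are replaced by one linear initial value problem for $|\varphi|^{-2}$. This substitution is a classical way to integrate cubic--quintic equations.
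\end{remark}

We turn to the role of these waves in the dynamics. For admissible $(\omega,c)$, put $J^0_{\omega,c}=J_{\omega,c}(\varphi_{\omega,c})$ and
\begin{gather*}
K_{\omega,c}(\varphi)=\langle J_{\omega,c}'(\varphi),\varphi\rangle
=\int\Big(|\varphi'|^2+\omega|\varphi|^2-c\im(\bar\varphi\varphi')+\frac c2|\varphi|^4-\frac3{16}|\varphi|^6\Big)dx,\\
\KK^+_{\omega,c}=\{\varphi\in H^1:\ J_{\omega,c}(\varphi)<J^0_{\omega,c},\ K_{\omega,c}(\varphi)\ge0\},\\
\KK^-_{\omega,c}=\{\varphi\in H^1:\ J_{\omega,c}(\varphi)<J^0_{\omega,c},\ K_{\omega,c}(\varphi)<0\}.
\end{gather*}
The next statement contains the second theorem of \cite{MTX}, and adds a pointwise bound.

\begin{theorem}\label{thm:gwp}
Let $(\omega,c)$ be admissible.
\begin{enumerate}
\item The sets $\KK^\pm_{\omega,c}$ are nonempty and invariant under the flow of \eqref{DNLS}.
\item If $u_0\in\KK^+_{\omega,c}$, then the solution is global, and for all $t\in\R$
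\begin{equation}\label{eq:bounds}
\|u(t)\|_{L^\infty}^2<\mu,\qquad
\|\partial_xu(t)\|_{L^2}^2\le2E(u_0)+\frac{\mu^2}8M(u_0).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Behind this theorem is the fact that $\varphi_{\omega,c}$ minimizes $J_{\omega,c}$ on the Nehari manifold $\{K_{\omega,c}=0\}\setminus\{0\}$, and this is where most of the work lay. The proofs we know extract a limit from a minimizing sequence, by concentration compactness \cite{CO,FHI,Hay} or by rearrangement \cite{MTX}. See also \cite{KW} for the endpoint case and \cite{EKK} for a recent nonlocal extension. We prove the minimality directly in Proposition \ref{prop:var}.
\item The inequality we use for this (Lemma \ref{lem:height}) is an old one-dimensional device, found in Sz.-Nagy \cite{Nagy}, Bogomol'nyi \cite{Bog} and Modica--Mortola \cite{MM}. Minimization with a prescribed extremal modulus is also familiar for dark solitons; see for instance \cite{LQ}. The closest general result is that of Jeanjean and Tanaka \cite{JT}, who showed that the ground state of $-u''=g(u)$ on the line lies at the mountain pass level. Our contribution is to observe that this device removes all the compactness theory from \cite{MTX}, and that it describes $\KK^\pm_{\omega,c}$ by the $L^\infty$ norm.
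\end{enumerate}
\end{remark}

The mass conditions of \cite{Wu,MTX,FHI} follow at once.

\begin{corollary}\label{cor:gwp}
The solution of \eqref{DNLS} is global and bounded in $H^1(\R)$ in each of the following cases:
\begin{enumerate}
\item $M(u_0)<2\pi$;
\item $M(u_0)=2\pi$ and $P(u_0)<0$;
\item $M(u_0)=2\pi$, $P(u_0)=0$ and $E(u_0)<0$.
\end{enumerate}
\end{corollary}

From now on we drop the indices of $J$, $K$, $J^0$ and $\KK^\pm$. We use freely that $H^1(\R)$ embeds continuously in the space of continuous functions that vanish at infinity.

Section \ref{sec:waves} contains the proof of Theorem \ref{thm:waves} and then the variational characterization. Theorem \ref{thm:gwp} and Corollary \ref{cor:gwp} are proved in Section \ref{sec:gwp}.

\section{Classification and minimality of the traveling waves}\label{sec:waves}

We always write
\[
\varphi=e^{icx/2}\phi,\qquad \rho=|\phi|^2,\qquad j=\im(\bar\phi\phi'),\qquad a=\omega-\frac{c^2}4 .
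\]
Translating $\phi$ amounts to translating $\varphi$ and rotating its phase. We need two polynomials,
\[
W(r)=\omega-\frac{(r-2c)^2}{16}=a+\frac c4r-\frac1{16}r^2,\qquad
V(r)=\big(rW(r)\big)'=a+\frac c2r-\frac3{16}r^2 .
\]
For admissible parameters, the roots of $W$ are $2c-4\sqrt\omega\le0$ and $\mu>0$. In particular $W\ge0$ on $[0,\mu]$.

\subsection{Reduction to a linear equation}

The right side of \eqref{eq:quasi} equals $-\im(\bar\varphi\varphi')\varphi=-(j+\frac c2\rho)\varphi$. Hence \eqref{eq:quasi} and \eqref{eq:semi} are the cases $\beta=1$ and $\beta=0$ of
\begin{equation}\label{eq:phi}
\phi''=\big(V(\rho)+\beta j\big)\phi .
\end{equation}

\begin{lemma}\label{lem:integrals}
A solution $\phi\in H^1(\R,\C)$ of \eqref{eq:phi} is of class $C^2$, and satisfies $j=0$ and
\begin{equation}\label{eq:first}
|\phi'|^2=\rho\,W(\rho).
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:phi} is in $L^2$, so $\phi'\in H^1$. Thus $\phi$ and $\phi'$ are continuous and vanish at infinity, and $\phi\in C^2$ by the equation. The coefficient in \eqref{eq:phi} is real, so $j'=\im(\bar\phi\phi'')=0$, and therefore $j=0$. Now $|\phi'|^2-\rho W(\rho)$ has derivative $2\re(\bar\phi'\phi'')-V(\rho)\rho'=0$, and it too vanishes at infinity.
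\end{proof}

\begin{lemma}\label{lem:linear}
Let $\phi\in C^2(\R)$ be positive and satisfy \eqref{eq:first}. Then $\phi$ solves \eqref{eq:phi} if and only if $y=1/\rho$ solves $y''=4ay+c/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:first},
\[
y''=6\phi^{-4}\phi'^2-2\phi^{-3}\phi''=y\big(6W(\rho)-2\phi''/\phi\big).
\]
Since $6W(r)-2V(r)=4a+\frac c2r$, this says that $y''-4ay-c/2=2y\big(V(\rho)-\phi''/\phi\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:waves}]
\emph{Nonexistence.} Let $\phi\in H^1$ be a nonzero solution of \eqref{eq:phi}. As $\rho$ takes every value in $(0,\max\rho]$, \eqref{eq:first} shows that $W\ge0$ on this interval. Hence $a=W(0)\ge0$. If $a=0$, then $W(r)=r(4c-r)/16$, which forces $c>0$. So $(\omega,c)$ is admissible.

\emph{Uniqueness.} Translate $\phi$ so that $\rho$ is maximal at $0$. Since $j=0$, we have $\bar\phi\phi'=\rho'/2$. Therefore $\phi'(0)=0$, and \eqref{eq:first} gives $W(\rho(0))=0$, that is, $\rho(0)=\mu$. From \eqref{eq:first} and $W\le\omega$ we get $|\rho'|\le2\sqrt\omega\,\rho$, so $\rho(x)\ge\mu e^{-2\sqrt\omega|x|}>0$. As $\phi'/\phi=\rho'/(2\rho)$ is real, a phase rotation makes $\phi$ positive. By Lemma \ref{lem:linear}, $y=1/\rho$ solves
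\begin{equation}\label{eq:ivp}
y''=4ay+\frac c2,\qquad y(0)=\frac1\mu,\qquad y'(0)=0 .
\end{equation}
The solution of this linear problem is
\begin{equation}\label{eq:y}
y=\frac{2\sqrt\omega\cosh(2\sqrt a\,x)-c}{8a}\quad(a>0),\qquad
y=\frac{c^2x^2+1}{4c}\quad(a=0).
\end{equation}
Comparing with \eqref{eq:profile}, we find $\phi=y^{-1/2}=\phi_{\omega,c}$.

\emph{Existence.} Let $(\omega,c)$ be admissible, let $y>0$ be given by \eqref{eq:y}, and put $\phi=y^{-1/2}$. The function
\[
y'^2-4y^2W(1/y)=y'^2-4ay^2-cy+\tfrac14
\]
is constant by \eqref{eq:ivp}, and it vanishes at $0$ because $W(\mu)=0$. Dividing by $4y^3$ gives \eqref{eq:first}, so $\phi$ solves \eqref{eq:phi} by Lemma \ref{lem:linear}. Finally $\phi\in H^1$, because $y$ grows at least quadratically and $\phi'^2\le\omega\phi^2$. Both equations are invariant under translations and phase rotations, so the proof is complete.
\end{proof}

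\subsection{Variational characterization for all admissible parameters}

Fix an admissible pair $(\omega,c)$. In terms of $\phi$,
\begin{equation}\label{eq:JK}
J(\varphi)=\frac12\int\big(|\phi'|^2+\rho W(\rho)\big)dx,\qquad
K(\varphi)=\int\big(|\phi'|^2+\rho V(\rho)\big)dx .
\end{equation}
The first lemma says that the solitary wave has the least action among functions of its own height.

\begin{lemma}\label{lem:height}
If $\varphi\in H^1$ and $\|\varphi\|_{L^\infty}^2=\mu$, then
\[
J(\varphi)\ge\int_0^\mu\sqrt{W(r)}\,dr=J^0 .
\]
\end{lemma}

\begin{proof}
Let $F(r)=\int_0^r\sqrt{W(s)}\,ds$, a $C^1$ function on $[0,\mu]$. Almost everywhere,
\begin{equation}\label{eq:key}
|\phi'|^2+\rho W(\rho)\ \ge\ 2\sqrt{W(\rho)}\,|\phi|\,|\phi'|\ \ge\ \sqrt{W(\rho)}\,|\rho'|=\big|\big(F(\rho)\big)'\big| .
\end{equation}
The locally absolutely continuous function $F(\rho)$ tends to $0$ at $\pm\infty$ and reaches the value $F(\mu)$. Its total variation is therefore at least $2F(\mu)$, and integrating \eqref{eq:key} gives $J(\varphi)\ge F(\mu)$. For $\phi=\phi_{\omega,c}$ each of these three inequalities is an equality, because $\phi_{\omega,c}$ satisfies \eqref{eq:first}, is real, and is monotone on each half-line. Hence $J^0=F(\mu)$.
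\end{proof}

Every nonzero function has a multiple of this height, so it remains to follow $J$ along rays.

\begin{lemma}\label{lem:ray}
For $\varphi\in H^1\setminus\{0\}$, the function $\lambda\mapsto K(\lambda\varphi)$ has exactly one positive zero $\lambda_*$. This zero is simple, and $K(\lambda\varphi)$ has the sign of $\lambda_*-\lambda$ for $\lambda>0$. Moreover, $J(\lambda\varphi)$ is strictly increasing on $(0,\lambda_*]$ and strictly decreasing on $[\lambda_*,\infty)$.
\end{lemma}

\begin{proof}
We have $\lambda\frac d{d\lambda}J(\lambda\varphi)=K(\lambda\varphi)=\lambda^2q(\lambda^2)$, where
\[
q(s)=\int\big(|\phi'|^2+a\rho\big)dx+\frac c2\,s\int\rho^2dx-\frac3{16}\,s^2\int\rho^3dx .
\]
The constant term is positive, since $a\ge0$ and $\phi$ is not constant. The leading coefficient is negative. So $q$ has one positive and one negative root, and the assertions follow.
\end{proof}

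\begin{proposition}\label{prop:var}
Let $(\omega,c)$ be admissible.
\begin{enumerate}
\item $J^0=\min\{J(\varphi):\varphi\in H^1\setminus\{0\},\ K(\varphi)=0\}$, and the minimizers are precisely the functions $e^{i\theta}\varphi_{\omega,c}(\cdot-x_0)$.
\item The two wells are separated by the height of the solitary wave:
\begin{align*}
\KK^+&=\{\varphi\in H^1:\ J(\varphi)<J^0,\ \|\varphi\|_{L^\infty}^2<\mu\},\\
\KK^-&=\{\varphi\in H^1:\ J(\varphi)<J^0,\ \|\varphi\|_{L^\infty}^2>\mu\}.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi\ne0$ and $\lambda_\infty=\sqrt\mu/\|\varphi\|_{L^\infty}$. Lemmas \ref{lem:ray} and \ref{lem:height} give
\begin{equation}\label{eq:chain}
J(\lambda_*\varphi)\ge J(\lambda_\infty\varphi)\ge J^0 .
\end{equation}

(1) If $K(\varphi)=0$, then $\lambda_*=1$, so $J(\varphi)\ge J^0$. The functions $e^{i\theta}\varphi_{\omega,c}(\cdot-x_0)$ are critical points of $J$ by Theorem \ref{thm:waves}. Thus they satisfy $K=0$ and are minimizers. Conversely, let $\varphi$ be a minimizer. Since the zero $\lambda_*=1$ is simple, $\langle K'(\varphi),\varphi\rangle\ne0$. Hence $J'(\varphi)=\eta K'(\varphi)$ for a Lagrange multiplier $\eta$, and pairing with $\varphi$ gives $\eta=0$. So $\varphi$ solves \eqref{eq:semi}, and Theorem \ref{thm:waves} identifies it.

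(2) The zero function belongs to both descriptions of $\KK^+$. Let $\varphi\neq0$ and $J(\varphi)<J^0$. By Lemma \ref{lem:ray}, the set $\{\lambda>0:J(\lambda\varphi)\ge J^0\}$ is an interval. It contains $\lambda_*$ and $\lambda_\infty$ by \eqref{eq:chain}, and it does not contain $1$. So either both numbers exceed $1$, in which case $K(\varphi)>0$ and $\|\varphi\|_{L^\infty}^2<\mu$, or both are less than $1$, in which case $K(\varphi)<0$ and $\|\varphi\|_{L^\infty}^2>\mu$.
\end{proof}

\begin{remark}
When $a=0$, the minimization in \cite{MTX} runs over the larger class $\phi\in\dot H^1\cap L^4$, with $J$ and $K$ given by \eqref{eq:JK}. Such functions are still continuous and vanish at infinity, and the right side of \eqref{eq:phi} is still in $L^2$. All the proofs of this section therefore apply to that class unchanged.
\end{remark}

\section{Invariance of $\KK^\pm_{\omega,c}$ and global existence}\label{sec:gwp}

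\begin{proof}[Proof of Theorem \ref{thm:gwp}]
(1) For $\varphi_{\omega,c}$ we have $\lambda_*=1$. By Lemma \ref{lem:ray}, $\lambda\varphi_{\omega,c}$ lies in $\KK^+$ for $0<\lambda<1$ and in $\KK^-$ for $\lambda>1$.

Let $u_0\in\KK^+\cup\KK^-$. By Theorem \ref{thm:lwp}, $J(u(t))=J(u_0)<J^0$ on $I$. By Lemma \ref{lem:height}, the continuous function $t\mapsto\|u(t)\|_{L^\infty}^2$ never takes the value $\mu$, so it stays on one side of $\mu$. Invariance now follows from Proposition \ref{prop:var}(2).

(2) If $u_0\in\KK^+$, then $\|u(t)\|_{L^\infty}^2<\mu$ on $I$, and so
\[
\|\partial_xu(t)\|_{L^2}^2=2E(u_0)+\frac1{16}\int|u(t)|^6dx\le2E(u_0)+\frac{\mu^2}8M(u_0).
\]
This proves \eqref{eq:bounds} on $I$, and Theorem \ref{thm:lwp} gives $I=\R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gwp}]
Take $c>0$ and $\omega=c^2/4$. Then $\mu=4c$. By Lemma \ref{lem:height}, $J^0=\frac14\int_0^{4c}\sqrt{r(4c-r)}\,dr=\pi c^2/2$, since the integral is the area of a half-disc of radius $2c$. Hence
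\begin{equation}\label{eq:poly}
J(u_0)-J^0=\frac{c^2}4\big(M(u_0)-2\pi\big)+cP(u_0)+E(u_0).
\end{equation}
In each of the three cases this is negative for large $c$. For large $c$ we also have $\|u_0\|_{L^\infty}^2<4c$. Then $u_0\in\KK^+$ by Proposition \ref{prop:var}(2), and Theorem \ref{thm:gwp} applies.
\end{proof}

\begin{remark}
Choosing $c=\|u_0\|_{L^\infty}^2/4$ in \eqref{eq:poly} and using Lemma \ref{lem:height}, we obtain
\[
\big(2\pi-M(u_0)\big)\|u_0\|_{L^\infty}^4\le16\,P(u_0)\|u_0\|_{L^\infty}^2+64\,E(u_0)
\qquad\text{for all }u_0\in H^1(\R).
\]
This makes Wu's theorem an explicit pointwise bound. It also shows that no function satisfies condition (3) of Corollary \ref{cor:gwp}, as was noted in \cite{MTX}.
\end{remark}

\end{document}
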